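\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mo}{\mathring{\mathcal{M}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Floc}{\dot{\mathcal{F}}_{\mathrm{loc}}}
\newcommand{\Fdag}{\dot{\mathcal{F}}^{\dag}_{\mathrm{loc}}}
\newcommand{\Mz}{\mathcal{M}^{[\![0,\zeta[\![}_{\mathrm{loc}}}
\newcommand{\Nf}{\mathcal{N}_{c,f\text{-}\mathrm{loc}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

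\title{Generalized Fukushima decomposition by compensating one jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuwae's generalized Fukushima decomposition for
functions locally in the domain of a symmetric Dirichlet form. Up to the exit
time from a suitable compact set, the additive functional of such a function
differs from that of a function in the domain by one jump. Compensating this
jump reduces the theorem to the classical decomposition, for quasi-every
starting point. The proof needs neither Nakao's operator nor a limit over small
jumps. We also deduce the generalized It\^o formula from Nakao's formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the generalized Fukushima decomposition of
Kuwae \cite[Theorem 4.2]{Kw10}, \cite{KwErr} for a general symmetric Markov
process $X$ with Dirichlet form $(\cE,\cF)$. The theorem concerns a function $u$
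locally in $\cF$, in the broad sense, whose jump energy measure is smooth. It
states that, up to the life time $\zeta$ and for quasi-every starting point,
$u(X_t)-u(X_0)$ is the sum of a locally square integrable martingale additive
functional and a continuous additive functional locally of zero energy. We write
AF, MAF, CAF and PCAF for additive functional and its martingale, continuous and
positive continuous variants.

For $u\in\cF$ the decomposition is due to Fukushima. For diffusions it extends to
functions locally in $\cF$ by pasting \cite[Theorems 5.2.2 and 5.5.1]{FOT}. With
jumps, two functions that agree on a set may have different martingale parts
before the process leaves that set, so direct pasting fails. Kuwae constructs the
continuous and the purely discontinuous martingale parts separately, the latter
as a limit of compensated sums. He then extends Nakao's operator \cite{Na} to
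local MAFs, represents the discontinuous part of the resulting Dirichlet process
as a conditionally convergent sum of jumps, and obtains the decomposition from
this representation.

Ma, Sun and Wang \cite{MSW} extended the theorem to semi-Dirichlet forms, with a
remainder of zero quadratic variation. Walsh \cite{Wa} and Chen, Ma and Sun
\cite{CMS} treated all functions locally in the domain by first removing the large
jumps. The proofs in \cite{MSW,CMS} avoid Nakao's operator. They still construct
the two martingale parts separately, pass to the limit over small jumps, and then
examine the remainder by means of part processes.

We keep the martingale in one piece. Suppose that $u=v$ on a compact set $K$, with
$v\in\cF$. Up to and including the exit time from $K$, the increment of $(u-v)(X)$
consists of at most one jump. If $B$ is the compensator of this jump and $L$ is
the compensated jump, the decomposition of $u$ on this time interval is
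\[
 M^u=M^v+L,\qquad N^u=N^v+B.
\]
One pointwise inequality shows that $L$ has finite energy and $B$ has zero energy
when $K$ is well chosen (Proposition \ref{pr:local}). A single uniqueness lemma
then pastes the local decompositions together and proves that the result is
unique (Theorem \ref{thm:main}).

Several ingredients have been used before. Chen \cite{Ch}, studying harmonic
functions, splits $u$ into an element of $\cF$ and a function vanishing near a
given set, and treats the latter by the L\'evy system. A compensated exit jump
appears in \cite{CMS} as a correction term when the remainder is examined. The
killed resolvents that we use to separate sets are the cut-off functions of
\cite{Kw98,Kw10}. Proving uniqueness by quadratic variation is classical. We use
the time-averaged quadratic variation of Russo and Vallois \cite{RV}, because it
can be estimated directly for quasi-every starting point.

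Two points in the statement need care. First, the assertion of \cite{Kw10} for all
$t<\infty$ was withdrawn in \cite{KwErr}. We prove it when the process cannot
approach the cemetery point in finite time, and it fails otherwise (Example
\ref{ex:explosion}). Second, as observed in \cite{MSW}, uniqueness on $[0,\zeta[$
is false in the presence of killing unless the jump of the martingale at the
killing time is prescribed (Example \ref{ex:killing}). We prove uniqueness with
this prescription, which is void when there is no killing.

Section \ref{sec:prelim} fixes the setting and proves three short lemmas. Section
\ref{sec:main} proves the decomposition. Section \ref{sec:ito}, on which the
decomposition does not depend, recovers Kuwae's description of $N^u$ and his
It\^o formula.

\section{Preliminary facts}\label{sec:prelim}

The setting is that of \cite{Kw10}, and unexplained terms are those of \cite{FOT}.
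Let $E$ be a locally compact separable metric space, $E_\partial$ its one-point
compactification, and $m$ a Radon measure of full support. Let
$(X_t,\zeta,\PP_x)$ be an $m$-symmetric Hunt process whose Dirichlet form
$(\cE,\cF)$ on $L^2(E;m)$ is regular. As in \cite{Kw10}, statements up to the life
time carry over to quasi-regular forms by quasi-homeomorphism. Throughout,
\emph{a.s.} means $\PP_x$-a.s.\ for q.e.\ $x\in E$, and time parameters are
finite. We put $\sigma_D:=\inf\{t>0\mid X_t\in D\}$ and
$\tau_D:=\sigma_{E\setminus D}\wedge\zeta$.

A \emph{nest} is an increasing sequence of nearly Borel sets $D_n\subset E$ with
$\tau_{D_n}\uparrow\zeta$ a.s. The termwise intersection of two nests is a nest,
and the fine interiors of a nest of compact sets form a nest. Let $\Theta$ be the
family of nests of finely open sets, taken modulo exceptional sets. A function $u$
belongs to $\Floc$ if there are $\{G_k\}\in\Theta$ and $v_k\in\cF$ with $u=v_k$
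$m$-a.e.\ on $G_k$. We always use real-valued quasi-continuous Borel versions
(see \cite{Kw98}), so that $u=v_k$ q.e.\ on $G_k$. Elements of $\cF$ vanish at
$\partial$. For $u\in\Floc$ the value $u(\partial)\in\R$ is arbitrary but fixed.
We write $A^u_t:=u(X_t)-u(X_0)$.

Let $\cM$ be the space of square integrable MAFs, $\Mo$ the subspace on which the
energy $\mathbf e(M):=\lim_{t\downarrow0}\EE_m[M_t^2]/(2t)$ is finite, and $\cN_c$
the space of CAFs of zero energy. Their local versions are defined as follows.
\begin{itemize}
\item A local AF $M$ is in $\Mz$ if there are stopping times $S_n\uparrow\zeta$
and $M^{(n)}\in\cM$ such that $M=M^{(n)}$ on $[0,S_n]\cap[0,\zeta[$ a.s. An AF $M$
is in $\cM_\loc$ if there are $S_n\uparrow\infty$ and $M^{(n)}\in\cM$ such that
$M=M^{(n)}$ on $[0,S_n]$ a.s.
\item A local AF $C$ is in $\cN_{c,\loc}$ if there are $\{G_n\}\in\Theta$ and
$C^{(n)}\in\cN_c$ such that $C=C^{(n)}$ on $[0,\tau_{G_n}[$ a.s. The class $\Nf$ is
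defined with $\sigma_{E\setminus G_n}$ in place of $\tau_{G_n}$.
\end{itemize}

Let $S$ be the class of smooth measures, and $S_{00}$ the class of finite measures
$\nu$ of finite energy integral whose potential $U_1\nu$ is bounded. The proof of
the decomposition uses the following facts from \cite{FOT}.

\begin{itemize}
\item[(F1)] A quasi-continuous function is continuous on each member of some nest
of compact sets. This nest can be chosen disjoint from any given exceptional set
(Section 2.1 and Lemma 5.1.6).

\item[(F2)] If $\mu\in S$, there is a nest of compact sets $K_n$ with
$\1_{K_n}\mu\in S_{00}$. A set that is null for all $\nu\in S_{00}$ is exceptional
(Theorems 2.2.3 and 2.2.4).

\item[(F3)] If $A$ is the PCAF with Revuz measure $\nu$ and $f\ge0$, then
$\EE_m[\int_0^tf(X_s)\,dA_s]\le t\int f\,d\nu$. If $\nu\in S_{00}$, then
$\EE_x[A_t]\le e^t\|U_1\nu\|_\infty$ q.e., and the resolvent $R_1$ satisfies
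$\int R_1f\,d\nu=\int f\,U_1\nu\,dm$ (Section 5.1).

\item[(F4)] Fix a Borel function $\rho\in L^2(E;m)$ with $0<\rho\le1$. For a nearly
Borel set $G$, the function $r_G(x):=\EE_x[\int_0^{\tau_G}e^{-t}\rho(X_t)\,dt]$ is a
quasi-continuous element of $\cF$. It vanishes q.e.\ off $G$, and
$\cE_1(r_G,r_G)\le\|\rho\|_2^2$ (Sections 4.3 and 4.4).

\item[(F5)] Let $(N(x,dy),H)$ be a L\'evy system, let $\mu_H$ be the Revuz measure
of $H$, and put $N\phi(x):=\int_{E_\partial}\phi(x,y)N(x,dy)$. For $\phi\ge0$
vanishing on the diagonal,
\[
 \EE_x\Bigl[\sum_{0<s\le t}\phi(X_{s-},X_s)\Bigr]
 =\EE_x\Bigl[\int_0^tN\phi(X_s)\,dH_s\Bigr].
\]
The measure $N(x,dy)\mu_H(dx)$ is symmetric on $E\times E$, and the killing measure
$\kappa:=N(\cdot,\{\partial\})\mu_H$ is a smooth Radon measure. The measure
\[
 \mu_f(dx):=\int_{E_\partial}\bigl(f(y)-f(x)\bigr)^2N(x,dy)\,\mu_H(dx)
\]
has total mass at most $2\cE(f,f)$ when $f\in\cF$ (Section 5.3).

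\item[(F6)] For $v\in\cF$ there are $M^v\in\Mo$ and $N^v\in\cN_c$ with
$A^v=M^v+N^v$ on $[0,\infty[$ a.s.\ (Theorem 5.2.2).
\end{itemize}

Kuwae's class of functions is
\[
 \Fdag:=\Bigl\{u\in\Floc\Bigm|
 \int_E\bigl(u(y)-u(x)\bigr)^2N(x,dy)\,\mu_H(dx)\in S\Bigr\}.
\]
For $u\in\Fdag$ we have $\mu_u\in S$. Indeed, the additional term
$(u-u(\partial))^2\kappa$ is smooth, because by (F1) $u$ is bounded on each member
of a nest of compact sets.

Put $\zeta_p:=\zeta$ if $0<\zeta<\infty$ and $X_{\zeta-}=\partial$, and
$\zeta_p:=\infty$ otherwise. Thus $\{\zeta<\zeta_p\}$ is the event that the process
is killed by a jump from $E$. By (F5), this event is null when $\kappa=0$.

\begin{lem}\label{lem:nest}
Let $\{D_n\}$ be a nest and $\sigma_n:=\sigma_{E\setminus D_n}$. Then
$\lim_n\sigma_n\ge\zeta_p$ a.s. If the $D_n$ are compact, then also
$\sigma_n<\zeta_p$ on $\{\zeta_p<\infty\}$.
\end{lem}

\begin{proof}
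For the first assertion we need only consider the event $\{\zeta<\zeta_p\}$. If
$\tau_{D_n}<\zeta$ for all $n$, quasi-left-continuity gives
$X_{\zeta-}=\lim_nX_{\tau_{D_n}}=X_\zeta=\partial$, which is impossible on this
event. Hence $\tau_{D_n}=\zeta$, that is, $\sigma_n=\infty$, for large $n$. The
second assertion holds because a path with $X_{\zeta-}=\partial$ leaves every
compact set before $\zeta$.
\end{proof}

The next lemma is a standard estimate.

\begin{lem}\label{lem:comp}
Let $\phi$ be a Borel function on $E_\partial\times E_\partial$ that vanishes on the
diagonal. Suppose that $\nu:=N(|\phi|+\phi^2)\mu_H\in S_{00}$, and set
\[
 B_t:=\int_0^tN\phi(X_s)\,dH_s,\qquad
 L_t:=\sum_{0<s\le t}\phi(X_{s-},X_s)-B_t.
\]
Then $L\in\Mo$ and $B\in\cN_c$.
\end{lem}

\begin{proof}
Let $A_t:=\int_0^tN(|\phi|+\phi^2)(X_s)\,dH_s$, the PCAF of $\nu$, and let
$a_t(x):=\EE_x[A_t]$. By (F3), $a_t\le e^t\|U_1\nu\|_\infty$ q.e., and so
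$a_t\downarrow0$ q.e.\ as $t\downarrow0$.

By (F5), $L$ is an AF of integrable variation and mean zero, hence a martingale.
Its square bracket is $\sum_{s\le t}\phi^2(X_{s-},X_s)$. Therefore
$\EE_x[L_t^2]\le a_t(x)$ and $\EE_m[L_t^2]\le t\nu(E)$, which shows that $L\in\Mo$.

Next, $|B_t|\le A_t$. By the Markov property, (F3) and dominated convergence,
\[
 \EE_m[A_t^2]=2\EE_m\Bigl[\int_0^t(A_t-A_s)\,dA_s\Bigr]
 \le2\EE_m\Bigl[\int_0^ta_t(X_s)\,dA_s\Bigr]
 \le2t\int a_t\,d\nu=o(t).
\]
Hence $B\in\cN_c$.
\end{proof}

\begin{lem}\label{lem:zero}
Let $C\in\cN_c$ and let $T$ be a stopping time. If $C_{\cdot\wedge T}$ is a
$\PP_x$-martingale for q.e.\ $x$, then $C=0$ on $[0,T]$ a.s.
\end{lem}

\begin{proof}
Since $\mathbf e(C)=0$, there are $\eps_k\downarrow0$ such that
$p(x):=\sum_k\eps_k^{-1}\EE_x[C_{\eps_k}^2]$ is $m$-integrable. By (F3) and (F2),
$R_1p<\infty$ q.e. The Markov property gives, for q.e.\ $x$,
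\begin{equation}\label{eq:qv}
 \sum_k\frac1{\eps_k}\int_0^\infty e^{-s}\,
 \EE_x\bigl[(C_{s+\eps_k}-C_s)^2\bigr]\,ds=R_1p(x)<\infty.
\end{equation}
Fix such an $x$ for which $Y:=C_{\cdot\wedge T}$ is a martingale. By stopping further,
we may assume that $Y$ is bounded. The increment $Y_{s+\eps}-Y_s$ equals
$C_{s+\eps}-C_s$ for $s\le T-\eps$ and vanishes for $s\ge T$. Hence
\[
 \frac1\eps\int_0^t(Y_{s+\eps}-Y_s)^2\,ds
 \le\frac1\eps\int_0^t(C_{s+\eps}-C_s)^2\,ds+\sup_{s\le t}\,(Y_{s+\eps}-Y_s)^2.
\]
Take expectations and let $\eps=\eps_k\to0$. The right-hand side tends to $0$, by
\eqref{eq:qv} and bounded convergence. With $q(s):=\EE_x[Y_s^2]$, the left-hand side
is $\eps^{-1}\int_0^t(q(s+\eps)-q(s))\,ds$, which tends to $q(t)$. Thus $Y=0$.
\end{proof}

\section{Generalized Fukushima decomposition}\label{sec:main}

We first decompose $A^u$ up to and including an exit time.

\begin{pr}\label{pr:local}
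Let $u\in\Fdag$. There are a nest of compact sets $K_n$, $M^{(n)}\in\Mo$ and
$N^{(n)}\in\cN_c$ such that, with $\sigma_n:=\sigma_{E\setminus K_n}$,
\begin{equation}\label{eq:local}
 A^u=M^{(n)}+N^{(n)}\quad\text{on }[0,\sigma_n]\text{ a.s.}
\end{equation}
\end{pr}

\begin{proof}
Take $\{G_k\}\in\Theta$ and $v_k\in\cF$ with $u=v_k$ q.e.\ on $G_k$, and put
$h:=\sum_{k\ge1}2^{-k}r_{G_k}$. By (F4), $h$ is a quasi-continuous element of $\cF$.
Since $\{G_k\}$ is a nest, $h>0$ q.e. After changing $v_k$ and $r_{G_k}$ on
exceptional sets, we have, everywhere on the sets indicated,
\[
 u=v_j\ \text{ on }G_j,\qquad h\le2^{-j}\ \text{ on }E_\partial\setminus G_j.
\]
By (F5) there are $c_k>0$ such that $\sum_kc_k\mu_{v_k}$ is finite. Then
\[
 \mu:=\mu_u+\mu_h+\sum_kc_k\mu_{v_k}
\]
is smooth. By (F1) and (F2), there is a nest of compact sets $K_n$ such that
$\1_{K_n}\mu\in S_{00}$ and $h$ is continuous and strictly positive on each $K_n$.

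Fix $n$, write $K:=K_n$, and choose $j$ with $h\ge2^{1-j}$ on $K$. Then
$K\subset G_j$. Set
\[
 v:=v_j,\qquad w:=u-v,\qquad \phi(x,y):=\1_K(x)\,w(y).
\]
The function $w$ vanishes on $G_j$. So if $\phi(x,y)\ne0$, then $x\in K$ and
$y\notin G_j$, whence $\phi(x,y)=w(y)-w(x)$ and $h(x)-h(y)\ge2^{-j}$. At such a
point,
\[
 |\phi|+\phi^2\le1+2\phi^2
 \le4^j\bigl(h(y)-h(x)\bigr)^2+4\bigl(u(y)-u(x)\bigr)^2+4\bigl(v(y)-v(x)\bigr)^2.
\]
Thus $N(|\phi|+\phi^2)\mu_H$ is at most a constant multiple of $\1_K\mu$, and so it
belongs to $S_{00}$. Let $L\in\Mo$ and $B\in\cN_c$ be given by Lemma \ref{lem:comp}.

Suppose that $\tau_K>0$. As $K$ is compact, $X_s\in K$ for $0\le s<\tau_K$ and
$X_{s-}\in K$ for $0<s\le\tau_K$. Since $w=0$ on $K$,
\[
 w(X_t)-w(X_0)=\sum_{0<s\le t}\1_K(X_{s-})\,w(X_s)=L_t+B_t,\qquad t\le\tau_K,
\]
where only the term with $s=\tau_K$ can be nonzero. This identity is trivial if
$\tau_K=0$. It extends to $t\le\sigma_n$, because both sides are constant after
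$\zeta$. By (F6), \eqref{eq:local} holds with
\begin{equation}\label{eq:formula}
 M^{(n)}:=M^v+L,\qquad N^{(n)}:=N^v+B.
\end{equation}
\end{proof}

\begin{theorem}[Generalized Fukushima decomposition]\label{thm:main}
Let $u\in\Fdag$.
\begin{enumerate}
\item There are $M^u\in\Mz$ and $N^u\in\cN_{c,\loc}$ such that
\begin{equation}\label{eq:main}
 u(X_t)-u(X_0)=M^u_t+N^u_t,\qquad t\in[0,\zeta_p[,\quad\text{a.s.}
\end{equation}
In particular, this holds for $t\in[0,\zeta[$. In the notation of Proposition
\ref{pr:local}, $M^u=M^{(n)}$ and $N^u=N^{(n)}$ on $[0,\sigma_n]$ a.s.

\item Suppose that $A^u=\widetilde M+\widetilde N$ on $[0,\zeta[$ a.s., where
$\widetilde N\in\cN_{c,\loc}$ and $\widetilde M\in\Mz$. Suppose also that
$\widetilde M$ has a localizing sequence $(S_n,\widetilde M^{(n)})$ with
\begin{equation}\label{eq:kill}
 \Delta\widetilde M^{(n)}_\zeta=\Delta A^u_\zeta
 \quad\text{a.s.\ on }\{S_n=\zeta<\zeta_p\}.
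\end{equation}
Then $\widetilde M=M^u$ and $\widetilde N=N^u$ on $[0,\zeta[$ a.s. Condition
\eqref{eq:kill} holds for $M^u$, and it is void if $\kappa=0$.

\item If $\zeta_p=\infty$ a.s., then $M^u\in\cM_\loc$, $N^u\in\Nf$, and
\eqref{eq:main} is the only decomposition of $A^u$ on $[0,\infty[$ in these classes.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $k>n$, \eqref{eq:local} gives $N^{(k)}-N^{(n)}=M^{(n)}-M^{(k)}$ on
$[0,\sigma_n]$. By Lemma \ref{lem:zero}, both sides vanish there. By Lemma
\ref{lem:nest}, almost every path therefore has the following property: on each
compact subinterval of $[0,\zeta_p[$, the pair $(M^{(n)},N^{(n)})$ is independent of
$n$ for large $n$.

Define $(M^u_t,N^u_t)$ to be the limit of this pair for $t<\zeta_p$, and $0$ for
$t\ge\zeta_p$. Consider the paths that have the above property and lie in the
defining sets of all $M^{(n)}$ and $N^{(n)}$. By additivity they form a
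shift-invariant set, and on this set additivity passes to the limit. So $M^u$ and
$N^u$ are local AFs. They agree with $M^{(n)}$ and $N^{(n)}$ on $[0,\sigma_n]$ and
satisfy \eqref{eq:main}. The times $\tau_{K_n}$ localize $M^u$, and the fine
interiors of the $K_n$ localize $N^u$.

(2) Let $(G_n,\widetilde N^{(n)})$ localize $\widetilde N$, and set
$T:=S_n\wedge\tau_{K_n}\wedge\tau_{G_n}$. Then
\begin{equation}\label{eq:diff}
 \widetilde M^{(n)}-M^{(n)}=N^{(n)}-\widetilde N^{(n)}\quad\text{on }[0,T[.
\end{equation}
We claim that the left-hand side does not jump at $T$ when $0<T<\infty$. By
\eqref{eq:local}, $\Delta M^{(n)}_T=\Delta A^u_T$. If $T<\zeta$, then also
$\Delta\widetilde M^{(n)}_T=\Delta A^u_T$, because $\widetilde N$ is continuous on
$[0,\zeta[$. If $T=\zeta$, then $S_n=\zeta$ and $X_{\zeta-}\in K_n$, so the same
equality follows from \eqref{eq:kill}. This proves the claim, and so
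\eqref{eq:diff} holds on $[0,T]$. By Lemma \ref{lem:zero}, both sides vanish there.
Now let $n\to\infty$. Finally, $M^u$ satisfies \eqref{eq:kill} with
$S_n=\tau_{K_n}$, by \eqref{eq:local}.

(3) Intersect the defining set with the shift-invariant set $\{\zeta_p=\infty\}$.
Then $M^u$ and $N^u$ are AFs, and $\sigma_n\uparrow\infty$ shows that they belong to
the stated classes. By Lemma \ref{lem:nest}, every element of $\Nf$ is continuous
on $[0,\infty[$ and constant after $\zeta$. Hence any other decomposition satisfies
\eqref{eq:kill} once its localizing times are truncated at $\zeta$, and (2) applies.
\end{proof}

The following examples show that the conditions in (2) and (3) cannot be dropped.

\begin{ex}[Killing; compare \cite{MSW}]\label{ex:killing}
Let $\kappa\ne0$, let $u=0$ on $E$, and let $u(\partial)=1$. Taking $v_k=0$ in
\eqref{eq:formula}, we get
\[
 N^u_t=-M^u_t=\int_0^tN(X_s,\{\partial\})\,dH_s,\qquad t<\zeta.
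\]
This is the nonzero PCAF of $\kappa$. On $[0,\zeta[$ we also have $A^u=0+0$. So
uniqueness fails without \eqref{eq:kill} whenever $\kappa\ne0$.
\end{ex}

\begin{ex}[Approach to the cemetery point]\label{ex:explosion}
Suppose that $\PP_x(\zeta_p<\infty)>0$ for $x$ in a nonexceptional set, as for
Brownian motion on $]0,\infty[$ absorbed at $0$. Let $u=\1_E$. By Lemma
\ref{lem:nest}, the times $\sigma_n\wedge n$ announce $\zeta_p$, so $\zeta_p$ is
predictable. On $\{\zeta_p<\infty\}$ we have $\Delta A^u_{\zeta_p}=-1$. The jump of a
local martingale at a predictable time has conditional mean zero. Hence $A^u$ is
not the sum of a local martingale and a continuous process on $[0,\infty[$.
\end{ex}

\section{Stochastic integrals and It\^o's formula}\label{sec:ito}

In \cite{Kw10} the functional $N^u$ is defined by an extension of Nakao's operator.
Here we check that the two constructions agree, and we reduce Kuwae's It\^o formula
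to Nakao's. Both follow from one locality lemma.

We write $M^c$ for the continuous part of a MAF $M$, and $\mu_{\langle M,M'\rangle}$
for the Revuz measure of $\langle M,M'\rangle$. Let $\cF_b$ be the set of bounded
elements of $\cF$, and let $M^{\varphi,\kappa}$ be the killing part of $M^\varphi$.
Nakao's operator \cite{Na} sends $Z\in\Mo$ to
$\Gamma(Z)_t:=N^z_t-\int_0^tz(X_s)\,ds$, where $z\in\cF$ is determined by
\begin{equation}\label{eq:gamma}
 \cE_1(z,\varphi)=\tfrac12\,\mu_{\langle M^\varphi+M^{\varphi,\kappa},Z\rangle}(E),
 \qquad\varphi\in\cF.
\end{equation}
It satisfies $\Gamma(M^v)=N^v$ for $v\in\cF$. We use two more published facts.

\begin{itemize}
\item[(F7)] For $v\in\cF$, the measure $\mu_{\langle M^{v,c}\rangle}$ charges no level
set of $v$ (\cite[Theorem 4.3.8]{CF} and truncation).

\item[(F8)] Let $z\in\cF$ and let $G$ be finely open. Let $A^\pm$ be PCAFs whose
Revuz measures $\nu^\pm$ integrate every $\varphi\in\cF_b$ vanishing q.e.\ off $G$.
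If $\cE(z,\varphi)=-\int\varphi\,d(\nu^+-\nu^-)$ for all such $\varphi$, then
$N^z=A^+-A^-$ on $[0,\tau_G[$ a.s.\ (\cite[Theorem 2.1]{Wa}, a variant of
\cite[Theorem 5.4.2]{FOT}).
\end{itemize}

Let $u\in\Fdag$. By Theorem \ref{thm:main}(2), $M^u$ is linear in $u$. By
\eqref{eq:formula}, $\Delta M^u_t=u(X_t)-u(X_{t-})$ for $t<\zeta_p$, and
$M^{u,c}=M^{v,c}$ on $[0,\sigma_n]$, where $v\in\cF$ equals $u$ on $K_n$. In
particular, (F7) holds for $u$.

\begin{df}[\cite{Na,Kw10}]\label{df:int}
Let $u\in\Fdag$ and $g\in(\cF_b+\R)\cap L^2(E;\mu_{\langle M^u\rangle})$. Let
$g*M^u\in\Mo$ be the stochastic integral $\int g(X_{s-})\,dM^u_s$. For $t<\zeta$, put
\begin{align*}
 I(g,u)_t:={}&(g*M^u)_t+\Gamma(g*M^u)_t-\tfrac12\langle M^{g,c},M^{u,c}\rangle_t\\
 &-\frac12\int_0^t\!\int_E\bigl(g(y)-g(X_s)\bigr)\bigl(u(y)-u(X_s)\bigr)N(X_s,dy)\,dH_s,
\end{align*}
where constants have zero continuous part. For $f\in\Floc$, take $\{E_k\}\in\Theta$
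and functions $g_k$ as above with $g_k=f$ on $E_k$, and set
\[
 \int_0^tf(X_{s-})\,dA^u_s:=I(g_k,u)_t,\qquad t<\tau_{E_k}.
\]
\end{df}

In \cite{Kw10} the $g_k$ are $f(1\wedge kr_{G_k})$ for a sufficiently fine nest
$\{G_k\}$. The next lemma shows that the choice does not matter. Its computation of
$\Gamma$ is of the same kind as that in \cite[Lemma 4.1]{Kw10}.

\begin{lem}\label{lem:locality}
Let $G$ be finely open, and let $g$ and $u$ be as in Definition \ref{df:int}. If
$g=0$ on $G$ or $u=0$ on $G$, then $I(g,u)=0$ on $[0,\tau_G[$ a.s.
\end{lem}

\begin{proof}
Put $G':=\{x\in G\mid r_G(x)>\delta\}$ for $\delta>0$. The supermartingale
$e^{-t}r_G(X_t)\1_{\{t<\tau_G\}}$ is strictly positive before $\tau_G$, so it is
bounded away from $0$ on compact subintervals of $[0,\tau_G[$. Hence
$\tau_{G'}\uparrow\tau_G$ as $\delta\downarrow0$, and it suffices to argue on
$[0,\tau_{G'}[$.

The MAF $Z:=g*M^u$ has the jump function $\psi(x,y):=g(x)(u(y)-u(x))$, which is
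square integrable for $N(x,dy)\mu_H(dx)$ and vanishes on $G\times G$. Put
$\overline\psi(x,y):=\psi(y,x)$ on $E\times E$. For $x\in G'$, these two functions
can be nonzero only where $r_G(x)-r_G(y)>\delta$. By (F5) and the Cauchy--Schwarz
inequality, $\psi$ is therefore integrable over $G'\times E_\partial$, and
$\overline\psi$ over $G'\times E$.

By (F7), the measures $\mu_{\langle Z^c\rangle}=g^2\mu_{\langle M^{u,c}\rangle}$ and
$\mu_{\langle M^{g,c},M^{u,c}\rangle}$ vanish on $G$. Thus $Z$ stopped at $\tau_{G'}$
is purely discontinuous, and it has no jump before $\tau_{G'}$. It equals its
compensated sum of jumps, so
\begin{equation}\label{eq:Z}
 Z_t=-\int_0^tN\psi(X_s)\,dH_s,\qquad t<\tau_{G'}.
\end{equation}
Let $\varphi\in\cF_b$ vanish q.e.\ off $G'$. By (F7), the continuous parts
contribute nothing to \eqref{eq:gamma}. By symmetry we obtain
\begin{align*}
 \cE_1(z,\varphi)
 &=\frac12\int_E\!\int_E\bigl(\varphi(y)-\varphi(x)\bigr)\psi(x,y)N(x,dy)\mu_H(dx)
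   -\int_E\varphi\,\psi(\cdot,\partial)\,d\kappa\\
 &=-\int_{G'}\varphi\,b\,d\mu_H,
\end{align*}
where $b:=N\psi-\frac12N(\1_{E\times E}(\psi+\overline\psi))$ on $G'$. Applying (F8)
to the signed measure $\1_{G'}b\,\mu_H+z\,m$ gives
$\Gamma(Z)_t=\int_0^tb(X_s)\,dH_s$ for $t<\tau_{G'}$. Finally,
\[
 (\psi+\overline\psi)(x,y)=-\bigl(g(y)-g(x)\bigr)\bigl(u(y)-u(x)\bigr).
\]
Together with \eqref{eq:Z}, this shows that the terms of $I(g,u)$ cancel.
\end{proof}

\begin{theorem}[Generalized It\^o formula]\label{thm:ito}
Let $u=(u_1,\dots,u_d)\in(\Fdag)^d$ and $\Phi\in C^2(\R^d)$, with partial derivatives
$\Phi_i$ and $\Phi_{ij}$. Then a.s., for all $t<\zeta$,
\begin{equation}\label{eq:ito}
\begin{split}
 A^{\Phi(u)}_t={}&\sum_i\int_0^t\Phi_i(u(X_{s-}))\,dA^{u_i}_s
 +\frac12\sum_{i,j}\int_0^t\Phi_{ij}(u(X_s))\,d\langle M^{u_i,c},M^{u_j,c}\rangle_s\\
 &+\sum_{0<s\le t}\Bigl(\Delta\Phi(u(X_s))-\sum_i\Phi_i(u(X_{s-}))\,\Delta u_i(X_s)\Bigr).
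\end{split}
\end{equation}
\end{theorem}

\begin{proof}
For $v\in(\cF_b)^d$, formula \eqref{eq:ito}, with the integrals $I(\Phi_i(v),v_i)$, is
Nakao's theorem \cite{Na}; see also \cite{CFKZ}. Choose $\{E_k\}\in\Theta$ such that,
on each $E_k$, $u$ equals some $v\in(\cF_b)^d$ and $\Phi_i(u)$ equals some
$g_i\in\cF_b\cap L^2(E;\mu_{\langle M^{u_i}\rangle})$. By Lemma \ref{lem:locality},
\[
 I(g_i,u_i)-I(\Phi_i(v),v_i)=I(g_i,u_i-v_i)+I(g_i-\Phi_i(v),v_i)=0
 \quad\text{on }[0,\tau_{E_k}[.
\]
On this interval $u(X)=v(X)$, and $M^{u_i,c}=M^{v_i,c}$ by (F7). So every term of
\eqref{eq:ito} is the same for $u$ as for $v$. Let $k\to\infty$.
\end{proof}

\begin{rem}
(1) For $d=1$ and $\Phi(x)=x$, \eqref{eq:ito} reads $A^u=\int1\,dA^u$. In
\cite{Kw10} the extended operator is defined so that the right-hand side is
$M^u+\Gamma(M^u)$. Hence $N^u=\Gamma(M^u)$ on $[0,\zeta[$.

(2) Theorem 4.3 of \cite{Kw10} also lists a Fisk--Stratonovich form of
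\eqref{eq:ito}, and its continuous and purely discontinuous parts. These follow from
\eqref{eq:ito}, the definitions and the chain rule for $M^{u,c}$
\cite[Theorem 7.2]{Kw98}, as they do there. We do not simplify that step.
\end{rem}

\end{document}
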